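\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathrm{j}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Sampling Sparse Signals on the Sphere:\\ Optimal Bandwidths and Sample Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
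\maketitle

\begin{abstract}
We determine the exact bandwidth $L$ and the exact number of random samples needed to identify $K$ spikes with arbitrary weights on the sphere. Dokmani\'c and Lu use $L\ge K+\sqrt K$ and $L^2$ samples. We show that the optimal bandwidth is $\lfloor 2\sqrt{K+1}\rfloor$ for almost all spike locations, and $K+1$ for all locations. In both cases $3K+1$ samples suffice, and for real kernels and $K\ge2$ no smaller number does. Given $L^2$ samples, an annihilating filter attains both bandwidths in polynomial time.

Both bandwidths follow from one explicit condition: no curve of degree $d\le (L+1)/2$ carries $d(L+1-d)$ spikes. We also give a polynomial-time algorithm for every signal that meets this condition and has $K\le 2L^2/9$, with no assumption of genericity or separation. It separates true annihilating filters from spurious ones by how slowly their span grows under multiplication.
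\end{abstract}

\begin{IEEEkeywords}
Sphere, sparse sampling, finite rate of innovation, annihilating filter, spherical harmonics, identifiability, noncommutative rank
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{irections} of sound sources, positions of stars and orientations of nerve fibers are all modeled by spikes on a sphere. An instrument sees such spikes through a lowpass kernel, and it records the result at finitely many points. Two resources therefore limit how many spikes can be recovered: the bandwidth of the kernel and the number of sensors.

Dokmani\'c and Lu \cite{DL} reconstruct $K$ spikes with complex weights from $L^2$ random samples when the bandwidth satisfies $L\ge K+\sqrt K$. The rank argument behind their theorem \cite[Appendix C]{DL} treats randomly drawn locations and arbitrary nonzero weights. In this paper we find the smallest bandwidth and the smallest number of samples in that setting, and also when the locations are arbitrary. We then give an algorithm that adapts to configurations between these two extremes, such as grids.

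\subsection{Prior Art}

Finite-rate-of-innovation (FRI) sampling \cite{VMB} was brought to the sphere by Deslauriers-Gauthier and Marziliano \cite{DM}, who need $L\ge2K$. After \cite{DL}, Sattar, Khalid and Kennedy \cite{SKK} lowered the requirement to $L\ge K+\sqrt{K+1/4}-1/2$. Convex methods \cite{BDF} recover well-separated spikes. Pan, Blu and Vetterli \cite{PBV} annihilate in all coordinates jointly and work with $O(K)$ samples. Kunis, M\"oller and von der Ohe \cite{KMO} proved that Prony's method succeeds at $L=2r+3$ if polynomials of degree $r$ can interpolate on the spikes. This is the strongest earlier guarantee for arbitrary weights that we know, and we compare with it in Section~\ref{sub:efficiency}.

The problem is also one of tensor decomposition, where annihilating filters appear as kernels of catalecticant matrices \cite{IK}. If the weights are generic as well, uniqueness persists up to $K\approx L^2/3$ by \cite{BBC,LP}; these results exclude some weights and give no efficient algorithm. Angelini and Chiantini \cite{AC} found the sharp range of uniqueness for all weights at general points of the complex projective plane. Our bandwidth lower bound follows their use of complete intersections, with the added requirement that all points be real.

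Our uniqueness lemma is Reider's argument \cite{Reider} applied to the sphere. Johnsen \cite{Johnsen} interpreted decoding on a curve as a search for a destabilizing subbundle, and Arcara and Bertram \cite{AB} developed the corresponding geometry for surfaces. These ideas motivate our second algorithm. Its analysis adapts the estimates for higher-rank destabilizing sheaves in \cite{AB,ABCH}, and its main subroutine is due to Ivanyos, Qiao and Subrahmanyam \cite{IQS}.

\subsection{Outline and Main Contributions}

Section~\ref{sec:setup} fixes the notation and states the problem. Section~\ref{sec:main} contains the sampling theorem, two reconstruction algorithms and the matching lower bounds. Section~\ref{sec:appl} gives two applications, and Section~\ref{sec:concl} says what remains open. The two lemmas that need vector bundles are proved in the Appendix.

\section{Polynomials on the Sphere and Problem Formulation}
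\label{sec:setup}

\subsection{Polynomials and Spinor Coordinates}

Let $\Pi_d$ be the space of real polynomials of degree at most $d$ in $x,y,z$, restricted to $\Sph$. It has dimension $(d+1)^2$, and its complexification $\Pi_d^\C$ is spanned by the spherical harmonics of degree at most $d$. We put $\Pi_{-1}=0$. A finite set is \emph{independent} for a space of functions if the space interpolates arbitrary values on it.

To the point with colatitude $\theta$ and azimuth $\phi$ we attach $(u,v)=(\cos\frac\theta2,\ e^{\I\phi}\sin\frac\theta2)$. Let $V_{a,b}$ be the space of complex polynomials that are homogeneous of degree $a$ in $(u,v)$ and of degree $b$ in $(\bar u,\bar v)$. It has dimension $(a+1)(b+1)$. Since $V_{1,1}=\Pi_1^\C$, we have $V_{d,d}=\Pi_d^\C$. Treating $(u:v)$ and $(\bar u:\bar v)$ as independent identifies the complexified projective sphere with $\PP^1\times\PP^1$, and $V_{a,b}$ with the sections of $\cO(a,b)$. The real sphere is Zariski dense in this surface.

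\subsection{Problem Formulation}

A \emph{signal with $K$ Diracs} is a measure
\[
 f=\sum_{k=1}^K\alpha_k\delta_{\xi_k},\qquad \alpha_k\in\C\setminus\{0\},
\]
whose support $Z=\{\xi_1,\dots,\xi_K\}\subset\Sph$ has $K$ points. As in \cite{DL}, the kernel $h$ has bandwidth $L$, and $\widehat h_\ell^0\ne0$ for $\ell<L$. By the addition theorem, the filtered signal is
\[
 y_f(\psi)=[f*h](\psi)=\sum_{k=1}^K\alpha_k\,\kappa(\xi_k\cdot\psi),\qquad \kappa=\sum_{\ell<L}\kappa_\ell P_\ell,\quad \kappa_\ell\neq0,
\]
where $P_\ell$ is the Legendre polynomial. We call the kernel \emph{real} if $\kappa$ is real. Bandwidth one reveals nothing about the locations, so we assume $L\ge2$. Throughout,
\[
 n=L-1,\qquad \lambda=L+1 .
\]
An invertible linear map takes $y_f\in\Pi_n^\C$ to the \emph{moments} $\int p\di f$, $p\in\Pi_n$.

We observe $y_f$ at independent uniform points $\psi_1,\dots,\psi_N$. Data \emph{determine} $f$ if no other signal with at most $K$ Diracs produces the same data. As usual in FRI sampling, data and arithmetic are exact. \emph{Polynomial time} means polynomially many in $L$ arithmetic operations, comparisons and univariate root-finding steps. We ask for which $(K,L,N)$ the samples determine $f$, and how to compute it.

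\section{Sampling Spherical FRI Signals at Optimal Rates}
\label{sec:main}

The only obstruction that we need to exclude is too many Diracs on one curve.

\begin{defn}
A finite set $Z\subset\Sph$ is \emph{$L$-spread} if, for every integer $1\le d\le\lambda/2$ and every nonzero $p\in\Pi_d$,
\begin{equation}\label{eq:spread}
 |Z\cap\{p=0\}|<d(\lambda-d).
\end{equation}
\end{defn}

For $d=1$ this says that no circle contains $L$ of the points.

\begin{thm}\label{thm:main}
Let $f$ have $K$ Diracs, arbitrary nonzero complex weights and an $L$-spread support. Then $3K+1$ random samples almost surely determine $f$. The support is $L$-spread
\begin{itemize}
\item[(a)] for all locations, if $L\ge K+1$;
\item[(b)] for almost all locations, if $L\ge\lfloor2\sqrt{K+1}\rfloor$.
\end{itemize}
From $L^2$ random samples, $f$ can almost surely be computed in polynomial time in case (a), for almost all locations in case (b), and
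\begin{itemize}
\item[(c)] for every $L$-spread support, if $K\le2L^2/9$.
\end{itemize}
The exceptional sets of locations in (b) do not depend on the weights.
\end{thm}

The bandwidths and the sample count cannot be lowered.

\begin{thm}\label{thm:sharp}
Let $K\ge2$, and fix any real kernel of bandwidth $L$.
\begin{itemize}
\item[(A)] The $N$ samples almost surely determine $f$, for almost all locations and all weights, if and only if $L\ge\lfloor2\sqrt{K+1}\rfloor$ and $N\ge3K+1$.
\item[(B)] They almost surely determine $f$, for every $f$ with $K$ Diracs, if and only if $L\ge K+1$ and $N\ge3K+1$.
\item[(C)] Almost surely the same sampling points determine all such $f$ simultaneously, if and only if $L\ge K+1$ and $N\ge\min(6K,L^2)$.
\end{itemize}
The conditions remain sufficient for complex kernels and for $K=1$.
\end{thm}

We will use that $L\ge\lfloor2\sqrt{K+1}\rfloor$ is equivalent to
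\begin{equation}\label{eq:generic}
 K<\lambda^2/4-1 .
\end{equation}

\subsection{From Samples to Moments}

The first step is a standard dimension count.

\begin{lem}\label{lem:samples}
Let $\Sigma\subset\Pi_n^\C$ be an algebraic set of dimension at most $D$, and fix $y\in\Pi_n^\C$. Almost surely, no element of $\Sigma\setminus\{y\}$ agrees with $y$ at $D+1$ random points. If $\Sigma$ is a cone and $y=0$, then $D$ points suffice.
\end{lem}

\begin{proof}
Let $\Sigma_i$ be the Zariski closure of the set of elements of $\Sigma\setminus\{y\}$ that agree with $y$ at $\psi_1,\dots,\psi_i$. Each irreducible component of $\Sigma_i$ contains some $w\ne y$, and $w(\psi_{i+1})\ne y(\psi_{i+1})$ almost surely. So the dimension drops at every step, and $\Sigma_{D+1}$ is empty. In the conical case a nonempty $\Sigma_i$ contains a line, so $\Sigma_D$ is already empty.
\end{proof}

With $\Sigma=\Pi_n^\C$ we recover \cite[Proposition 1]{DL}: the moments follow from $L^2$ random samples by solving a linear system. The filtered signals with at most $M$ Diracs depend polynomially on $M$ weights and $M$ points of a surface. They therefore lie in an algebraic cone $\Sigma^{(M)}$ of complex dimension at most $\min(3M,L^2)$.

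\subsection{Uniqueness from Moments}

A small measure that the kernel cannot see must lie on a curve. The next lemma is proved in Appendix~\ref{app:reider}.

\begin{lem}\label{lem:reider}
Let a nonzero real measure with finite support $W$ annihilate $\Pi_n$, and let $|W|<\lambda^2/2$. Then for some $1\le d<\lambda/2$, a nonzero $p\in\Pi_d$ vanishes on $W$, and $|W|\ge2d(\lambda-d)$.
\end{lem}

\begin{prop}\label{prop:unique}
A signal with $L$-spread support is determined by its moments.
\end{prop}

\begin{proof}
For $d=\lfloor\lambda/2\rfloor$ we have $d(\lambda-d)<\dim\Pi_d$, so any $d(\lambda-d)$ points are zeros of a nonzero element of $\Pi_d$. Thus \eqref{eq:spread} gives $K<\lambda^2/4$.

Suppose that $g\ne f$ has at most $K$ Diracs and the same moments. Let $W$ be the support of $f-g$, so that $|W|\le 2K<\lambda^2/2$. The support of $g$ contains $Z\setminus W$ and $W\setminus Z$, and hence $|W\setminus Z|\le|W\cap Z|$. For generic $\gamma\in\C$, the real measure $\operatorname{Re}(\gamma(f-g))$ has support $W$ and annihilates $\Pi_n$. The polynomial given by Lemma~\ref{lem:reider} vanishes at no fewer than $|W\cap Z|\ge|W|/2\ge d(\lambda-d)$ points of $Z$. This contradicts \eqref{eq:spread}.
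\end{proof}

\subsection{Reconstruction by Spinor Annihilating Filters}

If $a+b=n$, then $V_{a,b}V_{b,a}\subset\Pi_n^\C$. The following catalecticant method therefore uses only the known moments.

\begin{algo}\label{alg:spinor}
Take $(a,b)=(n,0)$ if $K<L$, and $(a,b)=(\lfloor n/2\rfloor,\lceil n/2\rceil)$ otherwise.
\begin{enumerate}
\item Compute $F=\{p\in V_{a,b}:\int pp'\di f=0\text{ for all }p'\in V_{b,a}\}$.
\item Find the set $\Omega$ of common zeros of $F$ on $\Sph$.
\item Solve the linear moment equations for a measure on $\Omega$.
\end{enumerate}
\end{algo}

\begin{prop}\label{prop:spinor}
For all nonzero weights, Algorithm~\ref{alg:spinor} returns $f$ in polynomial time for every support if $K<L$, and for almost every support if \eqref{eq:generic} holds.
\end{prop}

\begin{proof}
If $Z$ is independent for $V_{b,a}$, then $F$ consists exactly of the elements of $V_{a,b}$ that vanish on $Z$, whatever the weights. For $K<L$ independence is the Vandermonde property. Then $F$ consists of the binary forms of degree $n$ divisible by $\prod_k(v_ku-u_kv)$, so root finding gives $\Omega=Z$. This set is independent for $\Pi_n$, and step 3 returns $f$.

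Now let $b-a\in\{0,1\}$. Condition \eqref{eq:generic} reads $K\le\dim V_{a,b}-2$ if $a=b$, and $K\le\dim V_{a,b}-1$ otherwise. Consider the configurations in $(\PP^1\times\PP^1)^K$ that are independent for $V_{a,b}$ and $V_{b,a}$, and on which some coprime pair $p\in V_{a,b}$, $p'\in V_{b,a}$ vanishes. They form a Zariski open set, because the vanishing pairs form a vector bundle over the independent configurations and coprimality is open.

This set is nonempty. Take an irreducible $p\in V_{a,b}$. On the curve $p=0$, the restriction of $V_{a,b}$ has dimension at least $K$. The restriction of $V_{b,a}$ has dimension at least $K+1$, since for $a\neq b$ none of its nonzero elements is divisible by $p$. So $K$ general points of the curve are independent for both spaces, and some $p'$ vanishes on them but not on the curve.

Almost every real support therefore has these properties. Then $p,\overline{p'}\in F$, so $Z\subset\Omega\subset\{p=p'=0\}$. The ideal sheaf $\cI$ of this finite intersection has the Koszul resolution
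\[
 0\to\cO\to\cO(b,a)\oplus\cO(a,b)\to\cI(n,n)\to0 ,
\]
which gives $H^1(\cI(n,n))=0$. Thus $\Omega$ is independent for $\Pi_n$, and step 3 has the unique solution $f$.

Finally, random elements of $F$ and $\overline F$ are coprime. Their resultant with respect to $(\bar u,\bar v)$ is a nonzero binary form of degree $O(L^2)$. Its roots include $\Omega$, and testing each root completes step 2.
\end{proof}

\subsection{Reconstruction by Slowly Expanding Filters}

For special supports, the annihilation equations can have spurious solutions that do not vanish on $Z$. We now remove them. The real and imaginary parts of $f$ can be treated separately, since subsets of an $L$-spread set are $L$-spread. So let $f$ be real, let $L\ge4$, and put
\[
 a=\lfloor n/3\rfloor\ge1,\qquad b=n-a,\qquad s=b-a\ge b/2\ge a .
\]
The space of annihilating filters
\[
 J=\Big\{p\in\Pi_b:\int pp'\di f=0\text{ for all }p'\in\Pi_a\Big\}
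\]
is known. It contains the unknown space $I_b=\{p\in\Pi_b:p|_Z=0\}$.

For a finite-dimensional space $U$ of polynomials or of measures, let $\Pi_1U=U+xU+yU+zU$. Define the \emph{expansion} and the \emph{score} of $U$ by
\[
 e(U)=\dim\Pi_1U-\dim U,\qquad \Theta(U)=\dim U-\tfrac s2\,e(U).
\]
Also put $\Theta_0=(a+\frac12)(b+\frac32)+\frac14-K$. The two factors sum to $\lambda$, and the smaller is at least $L/3-1/2$. Hence
\begin{equation}\label{eq:theta0}
 \Theta_0\ge\frac{2L^2}9+\frac{L-3}6-K>0\qquad\text{if }K\le\frac{2L^2}9 .
\end{equation}
The key estimate is proved in Appendix~\ref{app:expansion}.

\begin{lem}\label{lem:expansion}
Let $Z$ be $L$-spread, and let $\Theta_0>0$.
\begin{itemize}
\item[(i)] Every subspace $U\subset I_b$ has $\Theta(U)\le\Theta_0$, with equality exactly for $U=I_b$. The common zeros of $I_b$ on $\PP^1\times\PP^1$ are the points of $Z$.
\item[(ii)] Every nonzero space $U$ of real measures on $Z$ that annihilate $\Pi_a$ has $\Theta(U)<0$.
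\end{itemize}
\end{lem}

\begin{algo}\label{alg:expand}
For each of $\operatorname{Re}f$ and $\operatorname{Im}f$:
\begin{enumerate}
\item Compute $J$.
\item Find the subspace $U\subset J$ of largest score.
\item Find the common zeros of $U$, and solve the moment equations for the weights.
\end{enumerate}
\end{algo}

\begin{prop}\label{prop:expand}
If $L\ge4$, $Z$ is $L$-spread and $K\le2L^2/9$, then Algorithm~\ref{alg:expand} returns $f$ in polynomial time.
\end{prop}

\begin{proof}
For $U\subset J$, let $U'=U\cap I_b$ and $U''=\{pf:p\in U\}$. The measures in $U''$ annihilate $\Pi_a$. The map $p\mapsto pf$ has kernel $U'$ on $U$. It sends $\Pi_1U$ onto $\Pi_1U''$ and kills $\Pi_1U'$. Therefore
\[
 \Theta(U)\le\Theta(U')+\Theta(U'').
\]
By \eqref{eq:theta0} and Lemma~\ref{lem:expansion}, the unique maximizer is $I_b$. Its common zeros are found by a resultant as before. By Proposition~\ref{prop:unique}, $Z$ is independent for $\Pi_n$, so the weights are unique.

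It remains to perform step 2. Given a basis of a space $\mathcal B$ of square matrices over an infinite field, the algorithm of \cite[Theorem 1.5]{IQS} finds a subspace $X$ that maximizes $\dim X-\dim\mathcal BX$, using polynomially many arithmetic operations. Rectangular matrices are handled by padding with zeros. Let $\mathcal B$ be spanned by the maps
\[
 J\otimes\R^{s+2}\to\Pi_{b+1}\otimes\R^s,\qquad p\otimes w\mapsto(\ell p)\otimes(Aw),
\]
with $\ell\in\Pi_1$ and $A\in\R^{s\times(s+2)}$. Given $X$, let $U$ be minimal with $X\subset U\otimes\R^{s+2}$. Then $\mathcal BX=\Pi_1U\otimes\R^s$. So $\dim X-\dim\mathcal BX\le2\Theta(U)$, with equality exactly when $X=U\otimes\R^{s+2}$. The algorithm thus returns $I_b\otimes\R^{s+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:samples} to $\Sigma^{(K)}$ and $y_f$. Almost surely, a competitor with the same $3K+1$ samples has the same moments, so it equals $f$ by Proposition~\ref{prop:unique}.

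In case (a) we have $K<L\le d(\lambda-d)$ for $1\le d\le\lambda/2$. In case (b), for almost all locations a nonzero element of $\Pi_d$ vanishes at no more than $\dim\Pi_d-1=d(d+2)$ of them. This gives \eqref{eq:spread} for $d<\lambda/2-1$. For the remaining $d$, \eqref{eq:generic} gives $K<\lambda^2/4-1\le d(\lambda-d)$.

The algorithmic claims are Propositions~\ref{prop:spinor} and~\ref{prop:expand}. For $L\le3$, case (c) is contained in case (a).
\end{proof}

\subsection{Lower Bounds}

Call $Z$ \emph{ambiguous} if it is the support of a real signal that is not determined by its moments.

\begin{prop}\label{prop:bandwidth}
For each $1\le d\le L/2$, there is an ambiguous set of exactly $d(\lambda-d)$ points that satisfies \eqref{eq:spread} in all degrees other than $d$. For $d=\lfloor L/2\rfloor$, the ambiguous configurations of this size contain a nonempty open set.
\end{prop}

\begin{proof}
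Put $c=\lambda-d>d$, so that $n=c+d-2$. Let $W$ be the grid with $d$ distinct colatitudes $\theta_0,\dots,\theta_{d-1}\in(0,\pi)$ and the $2c$ azimuths $\pi k/c$. It is the transversal intersection of the zero sets of
\[
 p=\prod_i(z-\cos\theta_i)\in\Pi_d,\qquad p'=\operatorname{Im}(x+\I y)^c\in\Pi_c .
\]

\emph{The invisible measure.} The space $\Pi_n^\C$ is spanned by $\cos^r\theta\,\sin^{|m|}\theta\,e^{\I m\phi}$ with $r+|m|\le n<2c$. Let a measure on $W$ annihilate this space, and take its discrete Fourier transform along each parallel. For $|m|<c$, the equations with $r\le d-1$ form a nonsingular Vandermonde system, so frequency $m$ is absent. For the remaining frequency $c$, there are $d-1$ Vandermonde equations in $d$ unknowns. Their solution is unique up to scale and has no zero entry. So, up to scale, exactly one nonzero measure $\omega$ on $W$ annihilates $\Pi_n$. It can be taken real, and its support is all of $W$.

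\emph{Perturbation.} If $(\tilde p,\tilde p')$ is near $(p,p')$, then it has $2cd$ common zeros $\widetilde W$ near $W$. The sum $p\,\Pi_{c-2}+p'\,\Pi_{d-2}$ is direct, because no nonzero element of $\Pi_{d-2}$ vanishes on $d$ parallels. It stays direct under perturbation, and has dimension
\[
 (c-1)^2+(d-1)^2=L^2-2cd+1.
\]
Hence $\widetilde W$ is not independent for $\Pi_n$, and it carries a real measure of norm one that annihilates $\Pi_n$. As the perturbation shrinks, every limit of these measures is a nonzero multiple of $\omega$. They therefore have full support for small perturbations. Splitting such a measure in two shows that any $cd$ points of $\widetilde W$ are ambiguous.

\emph{Choice of half of the grid.} A set with at most $2(r-i)+1$ points on the $i$th parallel, for each $i$, is independent for $\Pi_r$. Indeed, we can interpolate on the parallels in turn, using $\prod_{i'<i}(z-\cos\theta_{i'})\,\Pi_{r-i}$ on the $i$th. Since $\sum_{i<d}2(c-i)\ge cd$, some $Z\subset W$ with $cd$ points is independent for $\Pi_c$. For every $\widetilde Z$ near $Z$, some $\tilde p'$ near $p'$ then vanishes on $\widetilde Z$. So $\widetilde Z$ is ambiguous as soon as some $\tilde p$ near $p$ vanishes on it too.

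If $d=\lfloor L/2\rfloor$, then $cd\le d(d+2)=\sum_{i<d}(2(d-i)+1)$. We can then choose $Z$ independent for $\Pi_d$, and every $\widetilde Z$ near $Z$ qualifies.

For any $d$, we can take $\tilde p$ near $p$ that defines an irreducible complex curve, and take $\widetilde Z$ general on its real arcs near $Z$. No nonzero element of $\Pi_{d'}$ with $d'<d$ vanishes on an arc. So it vanishes at no more than $d'(d'+2)<d'(\lambda-d')$ points of $\widetilde Z$. For $d<d'\le\lambda/2$ we have $|\widetilde Z|<d'(\lambda-d')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Sufficiency.} For (A) and (B) this is Theorem~\ref{thm:main}. For (C), apply Lemma~\ref{lem:samples} to the cone $\Sigma^{(2K)}$, which contains all differences $y_f-y_g$, and then use Proposition~\ref{prop:unique}.

\emph{Necessity of the bandwidth.} Ambiguity survives when we add the same new Diracs to both signals. Proposition~\ref{prop:bandwidth} with $d=1$ thus excludes $K\ge L$ in (B) and (C). For $d=\lfloor L/2\rfloor$ we have $d(\lambda-d)=\lceil\lambda^2/4-1\rceil$, so (A) requires \eqref{eq:generic}.

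\emph{Necessity of the sample count.} We may now assume \eqref{eq:generic}. It implies $3K\le\frac34(L^2+2L-4)<L^2$ and $(L,K)\neq(3,3)$. For a real signal $g$ with $M$ Diracs, let $T_g\subset\Pi_n$ be the span of the derivatives of $y_g$ with respect to its $3M$ real parameters. For generic $g$,
\begin{equation}\label{eq:terracini}
 \dim T_g=\min(3M,L^2)\qquad\text{unless }L=M=3 .
\end{equation}
This is the known dimension of the secant varieties of $\PP^1\times\PP^1$ embedded by $\cO(n,n)$; see \cite[Theorems 2.1 and 2.2]{LP}.

Let $f,g$ be real signals with $K$ Diracs each, and put $w=y_f-y_g$. The functions $\psi\mapsto\kappa(\xi\cdot\psi)$ span $\Pi_n$, so three generic ones have no common zero on $\PP^1\times\PP^1$. Since $2K\ge3$, Bertini's theorem shows that generically $w$ defines a smooth curve of bidegree $(n,n)$. Such a curve is connected, hence irreducible. Also $w$ changes sign on a nonempty open set of parameters, since it can be nonzero with mean zero.

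Fix generic $f,g$ in this open set. The real zero set $\Gamma$ of $w$ disconnects the sphere, so it is infinite. By irreducibility, the only elements of $\Pi_n$ that vanish on $\Gamma$ are the scalar multiples of $w$.

Let $N\le3K$. The space $T_g$ is a proper subspace that contains $y_g$. By genericity $y_f\notin T_g$, so $w\notin T_g$. Thus $T_g$ restricts injectively to $\Gamma$, and there are $\psi_1,\dots,\psi_N\in\Gamma$ at which evaluation maps $T_g$ onto $\R^N$. The samples of $f$ and $g$ agree at these points. By the implicit function theorem, for all real signals near $f$ and all sampling points near these, some signal near $g$ has the same samples. So an open set of real signals fails with positive probability, and both (A) and (B) fail.

Let $N<\min(6K,L^2)$. By \eqref{eq:terracini}, the restriction of $T_{f-g}$ to $\Gamma$ has dimension at least $N$. By the same argument, for a nonempty open set of sampling points, some signal near $f-g$ has only zero samples. Splitting it in two shows that (C) fails.
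\end{proof}

\subsection{Sampling Efficiency and Relation to Prior Work}
\label{sub:efficiency}

The table lists the bandwidths at which reconstruction is guaranteed for arbitrary weights. The row for \cite{KMO} is our evaluation of $L=2r+3$ at the least interpolation degree $r$. The grid in the last column is treated in Section~\ref{sub:grid}.

\begin{center}
\begin{tabular}{lccc}
\hline
 & almost all locations & all locations & $M\times2M$ grid\\
\hline
Dokmani\'c and Lu \cite{DL} & $\lceil K+\sqrt K\rceil$ & & \\
Kunis, M\"oller and von der Ohe \cite{KMO} & $2\lceil\sqrt K\rceil+1$ & $2\lfloor K/2\rfloor+3$ & $4M+1$\\
Theorem~\ref{thm:main} (optimal) & $\lfloor2\sqrt{K+1}\rfloor$ & $K+1$ & $3M$\\
\hline
\end{tabular}
\end{center}

At the optimal bandwidth for generic locations, Algorithm~\ref{alg:spinor} uses at most $4K+4$ samples, against at least $(K+\sqrt K)^2$ in \cite{DL}. In the first two columns, the gain over \cite{KMO} is between one and three degrees for every $K$, and Theorem~\ref{thm:sharp} shows that nothing more can be gained. On structured supports, Algorithm~\ref{alg:expand} can gain a constant factor.

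\section{Applications}
\label{sec:appl}

\subsection{Sources on an Unknown Grid}
\label{sub:grid}

Let $Z$ have $M$ parallels and $2M$ equally spaced azimuths, in an unknown orientation, so that $K=2M^2$. The Fourier computation in Proposition~\ref{prop:bandwidth}, with $c=d=M$, shows that $Z$ is independent for $\Pi_r$ exactly when $r\ge2M-1$. This gives the entry $4M+1$ above.

The set $Z$ is $3M$-spread. Indeed, let $d<M$, and let a nonzero $p\in\Pi_d$ vanish identically on $i$ of the parallels. After dividing out their equations, we find at most $2(d-i)$ zeros on each other parallel. In total $p$ has at most $2Md<d(3M+1-d)$ zeros on $Z$. For $M\le d\le\lambda/2$ we have $K<M(2M+1)\le d(\lambda-d)$.

At $L=3M$ we have $K=2L^2/9$, so Algorithm~\ref{alg:expand} recovers every signal on $Z$ without being told that the support is a grid. No method does so at $L=3M-1$, because $Z$ is half of the grid $W$ with $d=M$ and $c=2M$.

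\subsection{Sound Source Localization}

In \cite{DL}, localization with a spherical microphone array is reduced to the present problem, up to a modeling error that we ignore here. For $L=12$, the bound of \cite{DL} allows $9$ sources. With the same $144$ microphones, Theorem~\ref{thm:main} recovers $11$ sources in arbitrary directions, $32$ in any $12$-spread set of directions, and $41$ in almost all directions. The numbers $11$ and $41$ cannot be increased if all amplitudes and phases are allowed.

\section{Conclusion}
\label{sec:concl}

We found the exact bandwidths and sample counts for identifying spikes with arbitrary weights on the sphere, and we attained the bandwidths in polynomial time. Two computational questions remain open. For special $L$-spread supports with $2L^2/9<K<(L+1)^2/4$, we prove uniqueness but have no efficient algorithm. Our algorithms also use $L^2$ samples, although $3K+1$ determine the signal. All results concern exact data, and we make no claim about noise.

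\appendices

\section{Sheaves on the Sphere}
\label{app:sheaves}

We work over $\R$, on the quadric $Q=\{x^2+y^2+z^2=t^2\}\subset\PP^3$, whose real points form $\Sph$. Setting $t=1$ identifies $H^0(\cO(d))$ with $\Pi_d$. We have $H^1(\cO(d))=0$ for all $d$, and the canonical bundle is $\cO(-2)$. Complex conjugation exchanges the two rulings, so every line bundle on $Q$ is some $\cO(d)$.

For a coherent sheaf $\cF$, define $\deg\cF$ by $\det\cF=\cO(\deg\cF)$. By Riemann--Roch,
\[
 e(\cF):=\chi(\cF(1))-\chi(\cF)=2\deg\cF+3\rk\cF .
\]
We use the \emph{slope} $\tau(\cF)=e(\cF)/(2\rk\cF)$, so that $\tau(\cO(d))=d+\frac32$. We need the following standard facts \cite[Chapters 1 and 3]{HL}.
\begin{itemize}
\item A torsion-free sheaf has a Harder--Narasimhan (HN) filtration, with torsion-free semistable factors of decreasing slopes. The slopes of its subsheaves are at most the first of these. The slopes of its torsion-free quotients are at least the last.
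\item Torsion sheaves and globally generated sheaves have nonnegative degree. The HN slopes of a globally generated torsion-free sheaf are thus at least $\frac32$.
\item The kernel of a map from a vector bundle to a torsion-free sheaf is a vector bundle. The cokernel of an injective map of vector bundles has no nonzero subsheaf with finite support. A torsion-free sheaf of rank one is $\cJ(d)$ for an ideal sheaf $\cJ$ of finite colength.
\item Semistability is preserved by extension of scalars to $\C$. Bogomolov's inequality $\mathrm{ch}_2\le c_1^2/(2\rk)$ \cite[Theorem 3.4.1]{HL} therefore gives, for semistable $\cF$,
\begin{equation}\label{eq:bog}
 \chi(\cF)\le\rk\cF\cdot\big(\tau(\cF)-\tfrac12\big)^2 ,
\end{equation}
with equality for line bundles.
\end{itemize}

We also use the Serre construction in the following form.

\begin{lem}\label{lem:serre}
Let $U\ne0$ be a space of real measures that annihilate $\Pi_r$, and whose supports have finite union $W$. Let $\cK$ be the kernel of the surjection $U\otimes\cO\to\cO_W$ that sends a measure to its weights. Then there is an exact sequence
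\[
 0\to\cO(-r-2)\to\cV\to\cK\to0
\]
in which $\cV$ is a vector bundle.
\end{lem}

\begin{proof}
Put $\cL=\cO(-r-2)$, and consider the exact sequence
\[
 \operatorname{Ext}^1(\cK,\cL)\to\operatorname{Ext}^2(\cO_W,\cL)\to\operatorname{Ext}^2(U\otimes\cO,\cL).
\]
By Serre duality, the second map is the transpose of the multiplication $U\otimes\Pi_r\to\R^W$. By hypothesis it kills the functional that sums the coordinates. This functional therefore comes from an extension $\cV$. It is nonzero in every coordinate, so at each point of $W$ the extension class generates the one-dimensional stalk of $\mathcal{E}xt^1(\cK,\cL)\cong\mathcal{E}xt^2(\cO_W,\cL)$. Hence $\mathcal{E}xt^1(\cV,\cL)=0$, and the torsion-free sheaf $\cV$ is locally free.
\end{proof}

\section{Proof of Lemma~\ref{lem:reider}}
\label{app:reider}

We follow \cite{Reider}. Apply Lemma~\ref{lem:serre} with $r=n$ to the span of the given measure. We obtain a rank-two bundle $0\to\cO(-\lambda)\to\cV\to\cI_W\to0$ with
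\[
 \deg\cV=-\lambda,\qquad\chi(\cV)=(\lambda-1)^2+1-|W| .
\]
If $\cV$ were semistable, \eqref{eq:bog} would give $|W|\ge\lambda^2/2$. So $\cV$ has two HN factors: a line bundle $\cO(-d)$ with $d<\lambda/2$, and a rank-one quotient of degree $d-\lambda$. The line bundle has no nonzero map to $\cO(-\lambda)$, so it maps nontrivially to $\cI_W$. This gives $p$, and $d\ge1$. Applying \eqref{eq:bog} to both factors yields $\chi(\cV)\le(1-d)^2+(1+d-\lambda)^2$, which is $|W|\ge2d(\lambda-d)$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:expansion}}
\label{app:expansion}

Define the score of a sheaf by $\Theta(\cF)=\chi(\cF)-\frac s2e(\cF)$. It is additive in exact sequences. By \eqref{eq:bog}, a semistable sheaf satisfies
\[
 \Theta(\cF)\le\rk\cF\cdot q(\tau(\cF)),\qquad q(\tau)=\tau^2-(s+1)\tau+\tfrac14 .
\]
The convex function $q$ is negative at $\frac32$ and at $s+\frac34$. Hence
\begin{equation}\label{eq:negative}
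 \Theta(\cF)<0\qquad\text{if $\cF$ is semistable and }\tfrac32\le\tau(\cF)\le s+\tfrac34 .
\end{equation}
Since $\lambda=a+b+2$, direct substitution gives, for every integer $d$,
\begin{equation}\label{eq:lines}
 \Theta(\cO(b-d))=\Theta(\cO(d-a-2))=\Theta_0+K-d(\lambda-d).
\end{equation}
We first compare the score of a vector space with scores of sheaves.

\begin{lem}\label{lem:compare}
Let $U$ be a finite-dimensional space of polynomials or measures. Let $\cV$ be a vector bundle with $H^0(\cV)=0$ and $h^0(\cV(1))=4\dim U-\dim\Pi_1U$. Let $\cS\subset\cV$ be the step of the HN filtration made of the factors with $\tau\ge0$. Then
\[
 \chi(\cS)\le0\qquad\text{and}\qquad\Theta(U)\le\Theta(U\otimes\cO)-\Theta(\cS)+\chi(\cS).
\]
\end{lem}

\begin{proof}
We have $H^0(\cS)=0$. Also $H^2(\cS)^*=\operatorname{Hom}(\cS,\cO(-2))=0$, because $\tau(\cO(-2))<0$. Thus $\chi(\cS)\le0$.

Let $\cS_0$ be the sum of the images of all maps $\cO(-1)\to\cV$. It lies in $\cS$, because $\tau(\cO(-1))>0$. For a smooth plane section $C$ of $Q$, the sequence
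\[
 0\to\cS_0\to\cS_0(1)\to\cS_0(1)|_C\to0
\]
is exact. The last sheaf is globally generated on a curve of genus zero, so its $H^1$ vanishes. Therefore
\[
 h^0(\cV(1))=h^0(\cS_0(1))\le h^0(\cS_0(1)|_C)=e(\cS_0)\le e(\cS),
\]
where the last step holds because every quotient of $\cS$ has $e\ge0$. It follows that
\[
 e(U)=3\dim U-h^0(\cV(1))\ge e(U\otimes\cO)-e(\cS).
\]
Since $\dim U=\chi(U\otimes\cO)$, this is the claim.
\end{proof}

In both parts below we write $\cN=\cV/\cS$. This sheaf is torsion-free, and each of its nonzero subsheaves has $e<0$.

\subsection{True Filters: Part (i)}

Suppose that $U\subset I_b$ and $\Theta(U)\ge\Theta_0>0$. Lemma~\ref{lem:compare} applies to $\cV=\ker(U\otimes\cO\to\cO(b))$. Put $\cG=(U\otimes\cO)/\cS$. Then
\[
 0\to\cN\to\cG\to\cI_Z(b)\ \text{ is exact},\qquad \Theta_0\le\Theta(U)\le\Theta(\cG)+\chi(\cS).
\]
The sheaf $\cG$ is torsion-free and globally generated. Its subsheaves have $e\le e(\cO(b))=2b+3$, so those of rank at least two have $\tau\le b/2+3/4\le s+3/4$. The slope of an HN factor is at most that of the corresponding step of the filtration. By \eqref{eq:negative}, every HN factor of $\cG$ thus has negative score, except possibly a first factor $\cG_1$ of rank one with $\tau(\cG_1)>s+3/4$.

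Since $\Theta(\cG)>0$, this factor exists. It is not contained in $\cN$, so it embeds in $\cI_Z(b)$. Write its image as $p\,\cJ(b-d)$, with $0\ne p\in\Pi_d$ and $\cJ$ of finite colength. The bound on its slope gives $d\le a<\lambda/2$. The ideal $\cJ$ vanishes at every point of $Z$ where $p\ne0$, so \eqref{eq:lines} gives
\[
 \Theta(\cG)\le\Theta(\cG_1)\le\Theta_0-d(\lambda-d)+|Z\cap\{p=0\}| .
\]
For $d\ge1$ the right side is less than $\Theta_0$ by \eqref{eq:spread}. Hence $d=0$, and all these inequalities between scores are equalities. This means that $\Theta(U)=\Theta_0$, $\cG=\cG_1=\cI_Z(b)$ and $\chi(\cS)=0$. So $U$ generates $\cI_Z(b)$, and $\dim U=\chi(\cG)=(b+1)^2-K$.

The space $I_b$ itself has $\dim I_b\ge(b+1)^2-K$. It also has $e(I_b)\le\dim\Pi_{b+1}-\dim\Pi_b=2b+3$, because $\Pi_1I_b\cap\Pi_b=I_b$. Thus $\Theta(I_b)\ge\Theta_0$, and the conclusions above hold for $I_b$. Comparing dimensions gives $U=I_b$.

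\subsection{Spurious Filters: Part (ii)}

Put $\cL=\cO(-a-2)$. Lemma~\ref{lem:serre} gives an exact sequence
\[
 0\to\cL\to\cV\to U\otimes\cO\to\cO_W\to0,\qquad W\subset Z .
\]
Neither $\cL$ nor $\cL(1)$ has any $H^0$ or $H^1$. So $H^0(\cV)=0$, and $H^0(\cV(1))$ is the kernel of $U\otimes\Pi_1\to\R^W$. Thus Lemma~\ref{lem:compare} applies. Let $\cG$ be the cokernel of $\cS\to U\otimes\cO$. It is globally generated and nonzero.

\emph{Case 1: $\cS\cap\cL\ne0$.} Since $\cN$ is torsion-free, $\cL\subset\cS$, and $0\to\cN\to\cG\to\cO_W\to0$ is exact. Then $e(\cN)=e(\cG)\ge0$, which forces $\cN=0$ and $\cS=\cV$. By Lemma~\ref{lem:compare} and \eqref{eq:lines},
\[
 \Theta(U)\le|W|-\Theta(\cL)\le-\Theta_0<0 .
\]

\emph{Case 2: $\cS\cap\cL=0$.} Now the vector bundle $\cS$ injects into $U\otimes\cO$. So $\Theta(U)\le\Theta(\cG)$, and $\cG$ has no nonzero subsheaf with finite support. The sequence
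\[
 0\to\cL\to\cN\to\cG\to\cO_W\to0
\]
is exact. A subsheaf $\cG'\subset\cG$ with preimage $\cN'\subset\cN$ has $e(\cG')=e(\cN')-e(\cL)<2a+1$. Let $\cT$ be the torsion subsheaf of $\cG$. Since $e(\cT)\ge0$, the HN slopes of $\cG/\cT$ lie between $\frac32$ and $a+\frac12\le s+\frac34$. By \eqref{eq:negative}, $\Theta(\cG/\cT)<0$ unless $\cG=\cT$.

It remains to show that $\Theta(\cT)<0$ if $\cT\ne0$. The preimage $\cN'$ of $\cT$ is torsion-free of rank one. So $\cL\subset\cN'\subset\cL(d)$, where the second inclusion has finite colength and the composite is multiplication by a nonzero $p\in\Pi_d$. From $e(\cN')<0$ we get $d\le a$.

Away from the curve $p=0$, the sheaf $\cT$ embeds in $\cO_W$, and so it vanishes there. Hence $d\ge1$, and the image of $\cT$ in $\cO_W$ has length at most $|Z\cap\{p=0\}|$. By \eqref{eq:lines} and \eqref{eq:spread},
\[
 \Theta(\cT)\le\Theta(\cL(d))-\Theta(\cL)+|Z\cap\{p=0\}|=|Z\cap\{p=0\}|-d(\lambda-d)<0 .
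\]
Therefore $\Theta(U)\le\Theta(\cT)+\Theta(\cG/\cT)<0$.\hfill$\square$

\end{document}
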